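# UNIFORM EXACT LARGE DEVIATIONS WITHOUT REGENERATION

Claude

*Autonomous unpublished manuscript*

Let the durations and rewards of successive epochs be modulated by a Markov chain on a general state space, and let $W(x)$ be the reward collected by time $x$. A standard way to study such models is to reduce them to independent cycles. We show that this cannot always be done: there are positive Harris recurrent Markov processes that are not regenerative, even in the wide sense. This gives a negative answer to an open problem of Glynn. We then prove a uniform local renewal theorem and a uniform exact large deviations principle (LDP) for $W(x)$ that do not use regeneration. They require no density for the increments, no minorization of their joint law with the chain, no spectral gap for the chain, and only second moments under the tilted law. Durations may take both signs.

*AMS subject classifications.* Primary 60F10, 60K15; secondary 60J25, 60K05.

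*Key words and phrases.* Large deviations, renewal reward process, Markov additive process, Harris recurrence, wide-sense regeneration.

## 1. Introduction.

1.1. *Background.* Let $(J_n)$ be a Markov chain on a standard Borel space $E$. The $n$th epoch has a duration $X_n\in\mathbb X$, a reward $Y_n\in\mathbb Y$ and a càdlàg partial reward $\rho_n:[0,\infty)\to\mathbb Y$. Each of $\mathbb X,\mathbb Y$ is $\mathbb R$ or $\mathbb Z$. Given the past, the law of $(J_n,X_n,Y_n,\rho_n)$ depends only on $J_{n-1}$. Put $S_n=\sum_{i\le n}X_i$, $R_n=\sum_{i\le n}Y_i$ and, for $x\ge0$,
$$T(x)=\min\{n:S_n>x\},\qquad W(x)=R_{T(x)-1}+\rho_{T(x)}(x-S_{T(x)-1}),$$
with $W(x)=-\infty$ if $T(x)=\infty$. The choice $\rho_n=0$ gives the renewal reward process, and $\rho_n=Y_n$ gives the sum at the first exceedance. Additive functionals of a continuous-time Markov process are obtained by sampling it at Poisson times.

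For i.i.d. epochs, Chi [4] found asymptotics for $P\{W(x)\ge cx\}$ with relative error tending to zero uniformly over an interval of $c$. He assumed exponential moments around the tilt and a smooth component in the law of $X_1$. Related exact results are in [11] and, for positive durations, in [2]. Logarithmic asymptotics are given in [19, 20]. The motivation in [4] was neural activity, for which independence of the epochs is only a first approximation.

For dependent epochs there are two established methods. Ney and Nummelin [14] assume that the *joint* transition law of the chain and the increments has a component of product form, which yields independent cycles; see also [3]. The spectral method [13] instead assumes that the chain has a spectral gap. It gives exact large deviations at fixed times [10] and multidimensional renewal theorems [8]. The one-dimensional Markov renewal theorem needs neither assumption [1], but it does not give the local information in the reward that an exact LDP requires.

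Behind the first method lies a basic question. A process $Z$ is *wide-sense regenerative* if there are random times $T_0<T_1<\cdots$ such that $Z(T_n+\cdot)$ is independent of $T_n$ and has a law that does not depend on $n$ [18]. This is the property that produces renewal equations. Every Harris recurrent chain in discrete time has it, and every Harris recurrent process in continuous time has one-dependent cycles [16]. Glynn [7] posed as an open problem whether every Harris recurrent process in continuous time is wide-sense regenerative.

We show that the answer is no, and that the uniform exact LDP holds regardless.

1.2. *Overview.* In the counterexample, the durations are linearly independent over $\mathbb Q$. The clock then records the whole history of the chain, so it cannot be made independent of the current state.

For the positive results, we stop the chain at times when its state has a bounded density. The cycles between these times remain dependent, but their tilted transforms are integral operators with bounded kernels. The inverse of one minus such an operator replaces the transform of the renewal measure. We analyze it by perturbation theory, as in [13], and split the inversion integral as in [6, 12]. Negative durations are handled by extending the renewal equation to the whole line, an idea taken from Corollary 1.2 of [4].

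*Notation.* Write $\mathbb G=\mathbb X\times\mathbb Y$. Integrals over $\mathbb X$, $\mathbb Y$ and $\mathbb G$ use Lebesgue or counting measure in each coordinate, and $|B|$ is the measure of $B\cap\mathbb G$. The dual group is $\Theta=\hat{\mathbb X}\times\hat{\mathbb Y}$, where $\hat{\mathbb R}=\mathbb R$ and $\hat{\mathbb Z}=[-\pi,\pi]$. A subscript on $P$ or $E$ gives the initial state or law, and $*$ denotes the initial law of interest. Constants $C$ may change from line to line but never depend on the tilt $t$.

1.3. *Main results.* Let $\mathcal K=\{0,1\}^{\mathbb N}$. Let $J_1,J_2,\dots$ be i.i.d. with the coin-tossing law on $\mathcal K$, and let $X_n=g(J_{n-1},J_n)$, where $g:\mathcal K^2\to(1,2)$ is continuous. Given $J_0$ and $a_0\in(0,2]$, put $\Gamma_{-1}=0$, $\Gamma_n=a_0+S_n$ and
$$Z(x)=(J_n,\Gamma_n-x),\qquad \Gamma_{n-1}\le x<\Gamma_n. \tag{1.1}$$
Regard $(0,2]$ as a circle. Then $Z$ is a piecewise deterministic strong Markov process [5] with càdlàg paths in a compact metric space.

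THEOREM 1.1 (Absence of regeneration). *The process $Z$ is positive Harris recurrent. For a dense $G_\delta$ set of functions $g$, the following holds for every initial state. On no extension of the probability space are there finite random times $T<T'$ such that $Z(T)$ is independent of $T$, $Z(T')$ is independent of $T'$, and $Z(T)$ and $Z(T')$ have the same law. In particular, $Z$ is not wide-sense regenerative.*

Return to the general model. Let $\tau\ge1$ be a randomized stopping time, possibly infinite, with $J_\tau$ in a set $E_0$ whenever $\tau<\infty$. Its iterates $0=\tau_0<\tau_1<\cdots$ divide the path into *cycles*. Let $I\subset\mathbb R$ be compact, possibly a single point, and let $h$ be continuous on $I$. Put
$$w_t=e^{tR_\tau-h(t)S_\tau}\mathbf 1\{\tau<\infty\},\qquad D=1+|R_\tau|+\max_{n\le\tau}|S_n|.$$

(1) There are a probability measure $\nu$ on $E_0$ and $K<\infty$ such that, for $t\in I$ and $u\in E_0\cup\{*\}$,
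$$K^{-1}\nu(dv)\le E_u[w_t;J_\tau\in dv]\le E_u[w_tD^2;J_\tau\in dv]\le K\nu(dv). \tag{1.2}$$
The kernel $F_t(u,dv)=E_u[w_t;J_\tau\in dv]$ on $E_0$ has spectral radius 1. The family $\{w_tD^2\}_{t\in I}$ is uniformly integrable under $P_\nu$.

By the Perron–Frobenius theorem for kernels bounded above and below, there are a positive function $r_t=F_tr_t$ and a measure $\ell_t=\ell_tF_t$ with $\nu(r_t)=\ell_t(r_t)=1$. By (1.2), $r_t$ and $d\ell_t/d\nu$ lie in $[C^{-1},C]$. Put $r_t(*)=E_*[w_tr_t(J_\tau)]$.

Weighting each cycle by $w_tr_t(J_\tau)/r_t(J_0)$ defines the *tilted law* $\tilde P^t$. Under it, $(J_{\tau_k})$ satisfies Doeblin's condition uniformly in $t$ and has stationary law $r_t\ell_t$. Write $\tilde E^t$ for the stationary expectation.

(2) $\mu_t:=\tilde E^tS_\tau>0$ for $t\in I$.

(3) There are no $(\alpha,\beta)\in\Theta\setminus\{0\}$ and measurable $\theta$ with $|\theta|=1$ such that $e^{i(\alpha S_\tau+\beta R_\tau)}\theta(J_\tau)=\theta(J_0)$ holds $P_\nu$-a.s. on $\{\tau<\infty\}$.

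Define
$$c_t=\frac{\tilde E^tR_\tau}{\mu_t},\qquad \sigma_t^2=\lim_k\frac1k\tilde E^t(R_{\tau_k}-c_tS_{\tau_k})^2,\qquad V_t=\frac{\sigma_t^2}{\mu_t}.$$
We shall see that $0<V_t<\infty$. Let $n_t$ be the $N(0,V_t)$ density. The tilted renewal measure on $E_0\times\mathbb G$ is
$$U_t=\sum_{k\ge1}E_*\big[e^{tR_{\tau_k}-h(t)S_{\tau_k}};\ \tau_k<\infty,\ (J_{\tau_k},S_{\tau_k},R_{\tau_k})\in\cdot\,\big].$$

THEOREM 1.2 (Uniform convergence of renewal measures). *Assume (1)–(3). For every unit square $B$ containing a point $(x,y)\in\mathbb G$,*
$$U_t(dv\times B)\le C(1+|x|)^{-1/2}\nu(dv). \tag{1.3}$$
*For $f\in L^1(\nu)$ and every bounded rectangle $B$, as $x\to\infty$ in $\mathbb X$, uniformly in $t\in I$ and $y\in\mathbb Y$,*
$$\sqrt x\int f(v)\mathbf 1_B(x-s,y-y')\,U_t(dv,ds,dy')=\frac{r_t(*)\ell_t(f)|B|}{\mu_t}\,n_t\Big(\frac{y-c_tx}{\sqrt x}\Big)+o(1). \tag{1.4}$$

The exact LDP also needs control of the last, incomplete cycle. For integers $i\ge0$, let $W_i^*=\sup\{W(a):a\in[i,i+1)\cap\mathbb X,\ T(a)\le\tau\}$.

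(4) For $u=\nu$ and $u=*$, the following series converges uniformly in $t\in I$:
$$\sum_{i\ge0}\sum_{k\in\mathbb Z}(1+i)^{1/2}e^{tk-h(t)i}P_u\{W_i^*\ge k\}.$$

THEOREM 1.3 (Uniform exact LDP). *Assume (1)–(4) with $I\subset(0,\infty)$. Let $\gamma(t)=1/t$ if $\mathbb Y=\mathbb R$, and $\gamma(t)=1/(1-e^{-t})$ if $\mathbb Y=\mathbb Z$. There is a continuous function $\phi>0$ on $I$, given by (5.4), such that as $x\to\infty$ in $\mathbb X$, uniformly in $t\in I$ and $y\in\mathbb Y$,*
$$\sqrt x\,e^{ty-h(t)x}P_*\{W(x)\ge y\}=\gamma(t)\phi(t)\,n_t\Big(\frac{y-c_tx}{\sqrt x}\Big)+o(1). \tag{1.5}$$
*In particular, uniformly in $t\in I$,*
$$P_*\{W(x)\ge c_tx\}\sim\frac{\gamma(t)\phi(t)}{\sqrt{2\pi V_tx}}\,e^{h(t)x-ty}, \tag{1.6}$$
*where $y=c_tx$ if $\mathbb Y=\mathbb R$, and $y=\lceil c_tx\rceil$ if $\mathbb Y=\mathbb Z$.*

When there are exponential moments around the tilt, implicit differentiation gives $c_t=h'(t)$ and $V_t=h''(t)$. Then (1.6) has the form found in [4].

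Although (1.2) involves densities, at a given tilt it amounts only to recurrence and a second moment. Call a randomized stopping time $\tau^\circ\ge1$ a *restart time* if it is a.s. finite and the law $\nu_0$ of $J_{\tau^\circ}$ does not depend on the initial state. Every Harris recurrent chain has one, by the splitting construction [15], which involves the chain alone and not the increments.

PROPOSITION 1.1. *Fix $t$ and $h$. Suppose that $r:E\to(0,\infty)$ satisfies $E_j[e^{tY_1-hX_1}r(J_1)]=r(j)$ for all $j$. Let $Q$ be the law obtained by weighting each epoch accordingly. Suppose that under $Q$ there is a restart time whose cycle satisfies $Q_{\nu_0}[D^2]<\infty$. Then for every initial state $j$ with $Q_j[D^2]<\infty$, condition (1) holds with $I=\{t\}$ for a suitable $\tau$.*

Our results do not cover tilts at which the tilted chain is transient or the cycle variance is infinite. Nor do they cover the regime, excluded by (4), in which the last cycle carries the deviation.

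Section 2 gives examples. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, respectively. Section 6 contains the auxiliary proofs.

## 2. Examples.

EXAMPLE 2.1. Let the epochs be i.i.d. with $\rho_n=0$. Take $E_0$ to be a point and $\tau=1$. The conditions become:

- $Ee^{tY-h(t)X}=1$ and $EXe^{tY-h(t)X}>0$;
- $(1+X^2+Y^2)e^{tY-h(t)X}$ is uniformly integrable;
- $Ee^{i(\alpha X+\beta Y)}\ne1$ on $\Theta\setminus\{0\}$;
- $\sum_i(1+i)^{1/2}e^{-h(t)i}P\{X>i\}$ converges uniformly.

The hypotheses of Theorems 1.2 and 1.3 of [4] imply these near the given tilt. So those theorems hold without their smoothness conditions or their additional moment condition for two-sided $X$.

EXAMPLE 2.2. Take the model of Theorem 1.1, with $g$ free in the sense of Section 3. Let $Y_n=1$ and $\rho_n=0$, so that $W(x)$ counts the spikes of a neuron whose interspike intervals are one-dependent. With $\tau=1$, the kernel $F_t$ has density $e^{t-h(t)g(u,v)}$. A unique $h(t)$, continuous in $t$, makes its spectral radius 1. Conditions (1), (2) and (4) are then immediate.

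If (3) failed, then
$$\alpha[g(u,v)+g(v,w)-g(u,v')-g(v',w)]\in2\pi\mathbb Z\quad\text{a.e.}$$
Since $g$ is free, the bracket has no atoms, so $\alpha=0$. Then $\theta$ is a.e. constant and $\beta=0$, a contradiction. Thus (1.6) holds uniformly on compact subsets of $t>0$ for a process that has no regeneration.

EXAMPLE 2.3. Let the chain satisfy a geometric drift condition. Suppose that $X_n,Y_n,\rho_n$ are bounded and that $X_1$ has positive stationary mean. Splitting gives a restart time $\tau$, independent of $J_\tau$, with an exponential moment that is bounded over initial states in $E_0$. Since $D\le C\tau$, the implicit function theorem defines $h$ near 0, and (1), (2) and (4) hold on compact sets of small $t>0$. Only (3) remains to be checked.

EXAMPLE 2.4. If $X_n=1$ and $\rho_n=0$, then $W(n)=R_n$. Theorem 1.3 is then a Bahadur–Rao theorem for Markov additive processes. By Proposition 1.1, the tilted chain need not be geometrically ergodic. With $t=h=0$, Theorem 1.2 is a local limit theorem at the times $\tau_k$ under a second moment condition.

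## 3. Absence of regeneration.

Call $g$ *free* if $\sum_i n_ig(e_i)\ne0$ whenever $e_1,\dots,e_k\in\mathcal K^2$ are distinct and $n_1,\dots,n_k$ are nonzero integers. The next lemma is the Baire category argument of Kaufman [9].

LEMMA 3.1. *The free functions form a dense $G_\delta$ set.*

PROOF. Fix nonzero integers $n_i$ and disjoint nonempty clopen sets $B_i\subset\mathcal K^2$. Consider the set of $g$ such that $\sum n_ig(e_i)\ne0$ for all $e_i\in B_i$. It is open by compactness. It is dense, because $g$ can be approximated by a function that is constant on the cells of a fine clopen partition, with values linearly independent over $\mathbb Q$. There are countably many such sets, and their intersection is the set of free functions. □

A *walk* is a finite sequence $v_0,\dots,v_n$ in $\mathcal K$, with $n\ge0$. Its *edges* are the pairs $(v_{i-1},v_i)$, and its *length* is $\sum g(v_{i-1},v_i)$. If $g$ is free, the total length of a finite collection of walks determines its multiset of edges.

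Fix $u\in\mathcal K$ and $a_0\ge0$. For finite $\Delta\subset\mathcal K$, let $\mathcal A_\Delta$ be the set of pairs $(x,z)$, with $z=(v,a)$, such that $x+a-a_0$ is the length of a walk from $u$ to $v$ whose vertices after the first avoid $\Delta$. This set is $\sigma$-compact. Write $\mathcal A=\mathcal A_\varnothing$.

LEMMA 3.2. *Let $g$ be free. If a product probability measure $F(dx)\pi(dz)$ is carried by $\mathcal A_\Delta$ for every finite $\Delta$, then $F$ is a point mass.*

PROOF. By Fubini's theorem, for $F$-a.e. $x_0$ there is $z_0$ such that $(x_0,z_0)\in\mathcal A$, $(x,z_0)\in\mathcal A$ for $F$-a.e. $x$, and $(x_0,z)\in\mathcal A$ for $\pi$-a.e. $z$. Let $\omega_{00}$ be a walk for $(x_0,z_0)$, and let $\Delta$ be its vertex set.

For $F$-a.e. $x$ we can choose $z$ with $(x,z)\in\mathcal A_\Delta$ and $(x_0,z)\in\mathcal A$. Let $\omega_{11}$, $\omega_{10}$ and $\omega_{01}$ be walks for $(x,z)$, $(x,z_0)$ and $(x_0,z)$, where $\omega_{11}$ avoids $\Delta$ after its first vertex. The total length of $\omega_{11}$ and $\omega_{00}$ equals that of $\omega_{10}$ and $\omega_{01}$. Hence the two pairs have the same multiset of edges.

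Every edge of $\omega_{11}$ ends outside $\Delta$, and every edge of $\omega_{00}$ starts in $\Delta$. So no edge in this multiset leads from outside $\Delta$ into $\Delta$. The walk $\omega_{10}$ has the same last vertex as $\omega_{00}$, and therefore lies entirely in $\Delta$. None of its edges can belong to $\omega_{11}$, so they form a sub-multiset of the edges of $\omega_{00}$. Comparing lengths gives $x\le x_0$.

Thus $F((x_0,\infty))=0$ for $F$-a.e. $x_0$, and $F$ is a point mass. □

PROOF OF THEOREM 1.1. Let $B$ be a Borel set of states. The times spent in $B$ during $[\Gamma_{n-1},\Gamma_n)$, $n\ge2$, form a stationary one-dependent sequence with mean
$$m(B)=E\int_0^{g(J_1,J_2)}\mathbf 1_B(J_2,a)\,da.$$
So from every initial state, the fraction of time spent in $B$ converges a.s. to $m(B)/Eg(J_1,J_2)$. This gives positive Harris recurrence.

Let $g$ be free and $Z(0)=(u,a_0)$. For each finite $\Delta$, almost surely $J_n\notin\Delta$ for all $n\ge1$. On this event, (1.1) shows that $(x,Z(x))\in\mathcal A_\Delta$ for all $x$. Hence the law of $(T,Z(T))$ is carried by $\mathcal A_\Delta$ for every finite random time $T$.

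Suppose that $T$ and $T'$ are as in the theorem, with laws $F_1$ and $F_2$. Let $\pi$ be the common law of $Z(T)$ and $Z(T')$. Lemma 3.2 applies to $\frac12(F_1+F_2)\otimes\pi$. So $T$ and $T'$ are a.s. equal to the same constant, contradicting $T<T'$. Lemma 3.1 completes the proof. □

The example also shows that the hypothesis of [14] is a real restriction. Since $S_m$ has no atoms, Lemma 3.2 with $a=a_0=0$ shows that the law of $(S_m,J_m)$ dominates no nonzero product measure. Since $S_m$ a.s. determines $J_0$, the laws of $S_m$ from different initial states are mutually singular. Both statements hold for every $m\ge1$.

## 4. Uniform convergence of renewal measures.

4.1. *Preparations.* Put $\eta=R_\tau-c_tS_\tau$. For $(\alpha,\beta)\in\Theta$, define an operator on $L^1(\nu)$ by
$$\hat Ff(u)=E_u[w_te^{i(\alpha S_\tau+\beta\eta)}f(J_\tau)].$$
Let $Af$ be the same expression with $u=*$. By (1.2), the densities of $\hat F$ and $A$ are uniformly bounded, as are those of their first and second derivatives in $(\alpha,\beta)$.

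The maps $\hat F$ and $A$, and their first derivatives, are norm continuous in $t$. Indeed, on $\{D\le N\}$ the ratio $w_{t'}/w_t$ tends to 1 uniformly as $t'\to t$, while $\{D>N\}$ contributes $O(1/N)$. In particular, $r_t$, $\ell_t$, $\mu_t$ and $c_t$ are continuous. Write $\Pi_tf=\ell_t(f)r_t$.

LEMMA 4.1. *The function $\sigma_t$ is positive and continuous. On every bounded subset of $\Theta\setminus\{0\}$,*
$$\|(1-q\hat F)^{-1}\|\le\frac{C}{|\alpha|+\beta^2},\qquad q\in[\tfrac12,1]. \tag{4.1}$$
*If $(\alpha,\beta)=(a/x,b/\sqrt x)$ with $(a,b)\ne0$ fixed, $x\to\infty$ and $t\to t_0$, then*
$$x^{-1}(1-\hat F)^{-1}\to\frac{\Pi_{t_0}}{-i\mu_{t_0}a+\sigma_{t_0}^2b^2/2}. \tag{4.2}$$

The lemma is proved in Section 6.1.

4.2. *Fourier inversion.*

PROOF OF THEOREM 1.2. We use test functions with compactly supported transforms, following [17]. Let $\psi_0(s)=s^{-4}(\sin^4s+\sin^4\sqrt2s)$. This function is positive and integrable, and its Fourier transform is $C^2$ with compact support. For real $p,p'$, put
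$$\psi(s,y)=\psi_0(s)\psi_0(y)e^{i(ps+p'y)},\qquad \hat\psi(\alpha,\beta)=\int_{\mathbb G}e^{i(\alpha s+\beta(y-c_ts))}\psi(s,y)\,ds\,dy.$$
Take $f\ge0$ and write $z=y-c_tx$. Then
$$\int f(v)\psi(x-s,y-y')\,U_t(dv,ds,dy')=\frac1{4\pi^2}\int_\Theta e^{-i(\alpha x+\beta z)}H(\alpha,\beta)\,d\alpha\,d\beta, \tag{4.3}$$
where $H=\hat\psi\,A(1-\hat F)^{-1}f$.

To justify (4.3), weight the $k$th term of $U_t$ by $q^{k-1}$, apply Fourier inversion, and let $q\uparrow1$. On the right, (4.1) gives a locally integrable majorant. On the left, use monotone convergence when $p=p'=0$, and then dominated convergence in general.

The support of $H$ is bounded, uniformly in $t$. Since
$$\partial_\alpha(1-\hat F)^{-1}=(1-\hat F)^{-1}(\partial_\alpha\hat F)(1-\hat F)^{-1},$$
the bound (4.1) gives
$$\int|H|\,d\beta\le C\|f\|_1|\alpha|^{-1/2},\qquad \int|\partial_\alpha H|\,d\beta\le C\|f\|_1|\alpha|^{-3/2}.$$

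Let $\omega$ be a smooth even function, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For $|x|\ge N\ge1$, split the right side of (4.3) into two parts, with factors $\omega(\alpha x/N)$ and $1-\omega(\alpha x/N)$. The first part is at most $C\|f\|_1(N/|x|)^{1/2}$ in modulus.

In the second part, integrate by parts in $\alpha$. There are no boundary terms, since the integrand has compact support if $\mathbb X=\mathbb R$ and is periodic if $\mathbb X=\mathbb Z$. The result is at most
$$\frac{C\|f\|_1}{|x|}\int_{|\alpha|\ge N/|x|}|\alpha|^{-3/2}\,d\alpha\le\frac{C\|f\|_1}{(N|x|)^{1/2}}. \tag{4.4}$$
Take $N=1$ and $p=p'=0$. For $|x|<1$, bound (4.3) directly by $C\|f\|_1$. Since $\psi_0$ is positive and $f$ is arbitrary, (1.3) follows.

For (1.4), it suffices to consider sequences with $x\to\infty$, $t\to t_0$ and $z/\sqrt x\to z_0\in[-\infty,\infty]$. Below, $\mu$, $\sigma$, $r$ and $\ell$ are evaluated at $t_0$. In the first part, substitute $(\alpha,\beta)=(a/x,b/\sqrt x)$. By (4.1), (4.2) and dominated convergence, $\sqrt x$ times that part equals
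$$\hat\psi(0)\,r(*)\,\ell(f)\,\Lambda_N(z/\sqrt x)+o(1),$$
where
$$\Lambda_N(\zeta)=\frac1{4\pi^2}\iint\frac{e^{-i(a+b\zeta)}\omega(a/N)}{-i\mu a+\sigma^2b^2/2}\,da\,db=\int_0^\infty k_N(1-\mu s)\frac{e^{-\zeta^2/(2\sigma^2s)}}{\sqrt{2\pi\sigma^2s}}\,ds.$$
Here $k_N$ is the inverse Fourier transform of $\omega(\cdot/N)$. The second equality follows by writing the reciprocal as $\int_0^\infty e^{s(i\mu a-\sigma^2b^2/2)}ds$ and integrating first in $a$.

The $k_N$ form a rapidly decreasing approximate identity. Hence $\Lambda_N\to n_{t_0}/\mu$ uniformly as $N\to\infty$. Together with (4.4), this shows that $\sqrt x$ times (4.3) converges to
$$r(*)\,\ell(f)\,\mu^{-1}n_{t_0}(z_0)\int\psi,$$
where $n_{t_0}(\pm\infty)=0$. This holds for all $p,p'$. By Lévy's continuity theorem, the rescaled measures multiplied by $\psi_0\otimes\psi_0$ converge weakly. Dividing by this positive continuous function gives (1.4). □

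## 5. Uniform exact LDP.

5.1. *A renewal equation on the whole line.* Let $M=\max_{0\le n\le\tau}S_n$. For $(a,b)\in\mathbb G$, put
$$\chi(a,b)=\mathbf 1\{a\ge0,\ W(a)\ge b\},\qquad \Psi(a,b)=\chi(a,b)\mathbf 1\{T(a)\le\tau\},$$
$$\Psi'(a,b)=\mathbf 1\{\tau<\infty,\ a<M\}\,\chi^{(1)}(a-S_\tau,b-R_\tau).$$
A superscript $(k)$ means that a quantity is computed from the epochs after $\tau_k$. Considering the cases $a<M$ and $a\ge M$ separately gives, for all $(a,b)$,
$$\chi(a,b)=\Psi(a,b)-\Psi'(a,b)+\mathbf 1\{\tau<\infty\}\chi^{(1)}(a-S_\tau,b-R_\tau). \tag{5.1}$$
A finite passage time belongs to some cycle, so also
$$\chi(a,b)\le\sum_{k\ge0}\mathbf 1\{\tau_k<\infty\}\Psi^{(k)}(a-S_{\tau_k},b-R_{\tau_k}). \tag{5.2}$$

For a random function $\Xi$ on $\mathbb G$, let $\bar\Xi_{ik}$ be its supremum over the cell $[i,i+1)\times[k,k+1)$. The suprema used below are universally measurable. Put $e_{ik}=e^{tk-h(t)i}$.

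LEMMA 5.1. *For $\Xi=\Psi,\Psi'$ and $u=\nu,*$, the series*
$$\sum_{i,k\in\mathbb Z}(1+|i|)^{1/2}e_{ik}E_u\bar\Xi_{ik}$$
*converges uniformly in $t\in I$.*

The lemma is proved in Section 6.2.

5.2. *Asymptotics.*

PROOF OF THEOREM 1.3. Put $z_t(u;a,b)=e^{tb-h(t)a}E_u[\Psi(a,b)-\Psi'(a,b)]$. Iterating (5.1) and taking expectations gives
$$e^{ty-h(t)x}P_*\{W(x)\ge y\}=z_t(*;x,y)+\int z_t(v;x-s,y-y')\,U_t(dv,ds,dy'). \tag{5.3}$$
Indeed, by (1.3) and Lemma 5.1, the integral converges absolutely, separately for $\Psi$ and $\Psi'$. By (5.2), the remainder after $n$ iterations is bounded by the tail of the convergent series for $\Psi$.

By Lemma 5.1, the first term on the right of (5.3) is $o(x^{-1/2})$, uniformly in $t$ and $y$. Next, $1+x\le(1+|x-i|)(1+|i|)$. So by (1.3), the points with $(x-s,y-y')$ in cell $(i,k)$ contribute at most
$$Cx^{-1/2}(1+|i|)^{1/2}e_{ik}E_\nu[\bar\Psi_{ik}+\bar\Psi'_{ik}]$$
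to the integral. By Lemma 5.1, we may therefore treat one cell at a time.

Divide the cell into small rectangles. On each, bound $\Psi$ and $\Psi'$ above and below by their pathwise suprema and infima, do the same for the exponential factor, and apply (1.4). For each path, $W$ has only countably many discontinuities. Thus the discontinuities of $\Psi$ and $\Psi'$ form a null subset of $\mathbb G$. By dominated convergence, the gap between the resulting upper and lower limits tends to zero with the mesh, uniformly in $t$.

It follows that the left side of (1.5) equals
$$\frac{r_t(*)}{\mu_t}\,n_t\Big(\frac{y-c_tx}{\sqrt x}\Big)\int\ell_t(dv)\int_{\mathbb G}z_t(v;a,b)\,da\,db+o(1).$$
For $w\in\mathbb Y$ we have $\int e^{tb}\mathbf 1\{b\le w\}\,db=\gamma(t)e^{tw}$. This gives (1.5) with
$$\phi(t)=\frac{r_t(*)}{\mu_t}\int\ell_t(dv)\int_{\mathbb X}[f(v,a)-f'(v,a)]\,da, \tag{5.4}$$
where
$$f(v,a)=\mathbf 1\{a\ge0\}\,e^{-h(t)a}E_v[e^{tW(a)};\ T(a)\le\tau],$$
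$$f'(v,a)=e^{-h(t)a}E_v\big[e^{t(R_\tau+W^{(1)}(a-S_\tau))};\ \tau<\infty,\ S_\tau\le a<M\big].$$
The function $\phi$ is continuous by Lemma 5.1.

It remains to prove that $\phi(t)>0$. Extend the stationary tilted sequence of cycles to all indices $k\in\mathbb Z$. Let cycle $k$ start in state $v_k$ at clock position $s_k$, with $s_0=0$, and let $M_k$ be the largest clock position in that cycle. Decomposing according to the cycle in which the second passage occurs gives
$$\frac{f'(v,a)}{r_t(v)}=\tilde E^t_v\sum_{k\ge1}\mathbf 1\{M_0>a,\ M_1,\dots,M_{k-1}\le a\}\frac{f(v_k,a-s_k)}{r_t(v_k)}.$$
Integrate over $a$ and over the stationary law of $v$, and shift the $k$th term by $k$ cycles. The shifted events are disjoint, and their union is $\{M^*>a\}$, where $M^*=\sup_{k<0}M_k\ge0$. Hence
$$\phi(t)=\frac{r_t(*)}{\mu_t}\,\tilde E^t\int_{a\ge M^*}\frac{f(v_0,a)}{r_t(v_0)}\,da. \tag{5.5}$$

By the ergodic theorem and $\mu_t>0$, we have $M^*<\infty$ a.s. and $M_k\to\infty$ as $k\to\infty$. By stationarity, $M_0>M^*$ with positive probability. Moreover, for $a\ge0$ we have $f(v,a)>0$ whenever $\tilde P_v^t\{M_0>a\}>0$. Conditioning on the cycles with negative index now shows that (5.5) is positive. Finally, (1.6) is a special case of (1.5). □

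## 6. Auxiliary technical details.

6.1. *The resolvent.*

PROOF OF LEMMA 4.1. By the uniform Doeblin condition, the Poisson equation for $u\mapsto\tilde E_u^t\eta$ has a uniformly bounded solution $\kappa_t$, continuous in $t$. Thus
$$\bar\eta=\eta+\kappa_t(J_\tau)-\kappa_t(J_0)$$
satisfies $\tilde E^t_u\bar\eta=0$ for all $u$. It follows that $\sigma_t^2=\tilde E^t\bar\eta^2$, which is continuous by uniform integrability. If $\sigma_t=0$, then $\bar\eta=0$ a.s. This contradicts (3), with frequency $(-c_t\beta,\beta)$ and $\theta=e^{i\beta\kappa_t}$ for small $\beta\ne0$.

*Frequencies away from zero.* The operator $\hat F$ maps $L^1$ boundedly into $L^2$ and is Hilbert–Schmidt on $L^2$. Hence $\hat F^2$ is compact on $L^1$. Also $|\hat F^nf|\le F_t^n|f|$, so the spectral radius of $\hat F$ is at most 1.

Suppose that $\hat Ff=f\ne0$. Then $|f|\le F_t|f|$, and integration against $\ell_t$ shows that equality holds. So, after normalization, $f=r_t\theta$ with $|\theta|=1$, and
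$$\tilde E^t_u[e^{i(\alpha S_\tau+\beta\eta)}\theta(J_\tau)]=\theta(u)\quad\text{for }\nu\text{-a.e. }u.$$
The integrand has modulus one, so it equals $\theta(u)$ a.s. By (3), $(\alpha,\beta)=0$. The Fredholm alternative and norm continuity now give (4.1) outside any neighborhood of zero.

*Frequencies near zero.* By the Doeblin condition, $\|F_t^n-\Pi_t\|\le C(1-\delta)^n$ for some $\delta>0$. Perturbation of a simple isolated eigenvalue therefore gives, uniformly in $t$ and $q$,
$$(1-q\hat F)^{-1}=\frac{\hat\Pi}{1-q\lambda}+O(1),\qquad \hat\Pi=\Pi_t+O(|\alpha|+|\beta|). \tag{6.1}$$
Here $\lambda$ is the eigenvalue near 1, and $\hat\Pi$ is its spectral projection.

To expand $\lambda$, let $f=r_te^{i\beta\kappa_t}$. Since $\tilde E_u^t\bar\eta=0$,
$$\hat Ff(u)-f(u)=f(u)\,\tilde E_u^t[e^{i(\alpha S_\tau+\beta\bar\eta)}-1]=O(|\alpha|+\beta^2)$$
uniformly in $u$. Apply the left eigenvector $\ell_t\hat\Pi=\ell_t+O(|\alpha|+|\beta|)$ to this identity. Taylor's formula and uniform integrability yield, uniformly in $t$,
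$$\lambda=1+i\mu_t\alpha-\tfrac12\sigma_t^2\beta^2+o(|\alpha|+\beta^2). \tag{6.2}$$
Since $|\lambda|\le1$, we have $|1-q\lambda|\ge\sqrt q\,|1-\lambda|$. Now (4.1) and (4.2) follow from (6.1) and (6.2). □

6.2. *The last cycle.* Let $U_t^\nu$ be the measure $U_t$ for the initial law $\nu$.

LEMMA 6.1. *For all $s$,*
$$U_t^\nu(dv\times[s,s+1]\times\mathbb Y)\le C\nu(dv).$$
*For fixed $s$, $U_t^\nu(E_0\times[s,s+1]\times\{|y|>N\})\to0$ as $N\to\infty$, uniformly in $t$.*

PROOF. Up to bounded factors, $U_t^\nu$ is the expected occupation measure of the tilted sequence of cycles. As in Section 6.1, $S_{\tau_k}-k\mu_t$ is a bounded term plus a martingale whose increments have bounded second moments. Kolmogorov's inequality on dyadic blocks gives
$$\tilde P_u^t\{S_{\tau_k}\le k\mu_t/2\text{ for some }k\ge n\}\le C/n. \tag{6.3}$$

Choose $n$ large. After a visit to a unit interval, the probability of another visit $n$ or more cycles later is then at most $1/2$. So the expected number of visits is at most $2n$. Split off the last cycle, and note that (1.2) gives
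$$E_u[w_t;\ l\le S_\tau<l+1,\ J_\tau\in dv]\le C(1+|l|)^{-2}\nu(dv).$$
Summing over $l$ proves the first assertion.

For fixed $s$ and large $n$, (6.3) and the strong Markov property bound the expected number of visits after cycle $n$ by $C/n$. For $k\le n$, the variables $R_{\tau_k}$ are tight, uniformly in $t$. This proves the second assertion. □

PROOF OF LEMMA 5.1. For $\Psi$, the assertion follows from (4). To treat $\Psi'$, put
$$G_i(v)=\sum_ke_{ik}E_v\bar\chi_{ik}.$$
We first show that $\nu(G_i)\le C$ for all $i$, and that for each fixed $i$ the series for $\nu(G_i)$ converges uniformly in $t$.

A translate of a cell meets at most four cells. So (5.2) gives
$$e_{ik}E_\nu\bar\chi_{ik}\le e_{ik}E_\nu\bar\Psi_{ik}+C\int\sum_{i',k'}e_{i'k'}E_v\bar\Psi_{i'k'}\,U_t^\nu(dv,ds,dy),$$
where the inner sum is over $|i'-i+s|\le1$ and $|k'-k+y|\le1$. Summing over $k$ and using Lemma 6.1 and (4) gives $\nu(G_i)\le C$.

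Now sum only over $|k|>N$. The terms with $|i'|+|k'|>N'$ are uniformly small when $N'$ is large, by the same estimate. For fixed $N'$, the remaining terms involve a bounded range of $s$ and $|y|>N-N'-1$. They tend to zero uniformly as $N\to\infty$, by the second assertion of Lemma 6.1.

If $\Psi'(a,b)=1$, then $|a|\le D$ and $0\le a-S_\tau\le2D$. By the Markov property and (1.2), the event $\{2^m\le D<2^{m+1}\}$ contributes at most
$$C2^{m/2}E_u\Big[w_t\sum_{0\le i\le2^{m+2}+1}G_i(J_\tau);\ D\ge2^m\Big]\le C2^{m/2}\,4^{-m}\,2^m=C2^{-m/2}$$
to the series in the lemma. These bounds are summable. For fixed $m$, only finitely many $i$ occur and $R_\tau$ is bounded. Uniform convergence in $k$ then follows from that of the series for $\nu(G_i)$. □

6.3. *Choice of the stopping time.*

PROOF OF PROPOSITION 1.1. Work under $Q$. Let $v_0,v_1,\dots$ be the states at the successive restart times, and let $D_k$ be the value of $D$ for the $k$th cycle. For $k\ge1$, the state $v_k$ has law $\nu_0$ and is independent of the first $k-1$ cycles.

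Put $p(u,v)=Q_u\{D_1\le N\mid v_1=v\}$. Let $E_0$ be the set of $v$ such that
$$\int p(u,v)\nu_0(du)\ge\tfrac34,\quad \int p(v,u)\nu_0(du)\ge\tfrac34,\quad Q_v[D_1^2]\le N,\quad N^{-1}\le r(v)\le N.$$
For large $N$, we have $\nu_0(E_0)>0$. For $u,v\in E_0$, the inequality $ab\ge a+b-1$ on $[0,1]^2$ gives
$$p_2(u,v):=\int p(u,z)p(z,v)\,\nu_0(dz)\ge\tfrac12.$$

Group the cycles into consecutive pairs. Accept the pair from $v_{2k}$ to $v_{2k+2}$ if both states lie in $E_0$, both cycles have $D\le N$, and an independent coin with success probability $1/(2p_2(v_{2k},v_{2k+2}))$ succeeds. Let $\tau$ be the end of the first accepted pair.

Given the past and $v_{2k}\in E_0$, the probability of acceptance with $v_{2k+2}\in dv$ is $\frac12\mathbf 1_{E_0}(v)\nu_0(dv)$. Hence $J_\tau$ has law $\nu=\nu_0(\cdot\mid E_0)$ and is independent of the path before the accepted pair. The number $L$ of cycles before that pair has a geometric tail, uniformly in the initial state.

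For $k\ge2$, the variable $D_k$ is independent of the event that no pair is accepted within the first $k-2$ cycles. This event contains $\{L\ge k\}$ and has geometrically small probability. By Minkowski's inequality, $\sum_{k\le L}D_k$ is bounded in $L^2(Q_u)$, uniformly over $u\in E_0\cup\{j\}$. The value of $D$ for $\tau$ is at most this sum plus $2N$. Therefore
$$Q_u[D^2;J_\tau\in dv]\le C\nu(dv).$$

Finally, for any nonnegative functional $\Xi$ of the path up to $\tau$,
$$E_u[w_t\Xi;\ J_\tau\in dv]=\frac{r(u)}{r(v)}\,Q_u[\Xi;\ J_\tau\in dv].$$
Since $r$ is bounded above and below on $E_0$, this gives (1.2). It also gives $F_tr=r$ on $E_0$, so the spectral radius of $F_t$ is 1. □
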